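\documentclass[reprint,amsmath,amssymb,prl]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Transformations of Ising systems beyond spin-classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two values of each spin in an Ising model can be changed at will
without changing the probabilities of the states. We ask what else is
possible when the states may be recoded by an arbitrary bijection.
Represent the external field by an extra spin. We prove that a generic
system on a graph with at least four vertices is determined by its
unlabelled state probabilities, up to spin-classes and a permutation of
the spins, exactly when the graph is 3-connected and is not $K_4$. The
conclusion is stable under small errors. For arbitrary graphs we find all
recodings that carry one Ising family onto another. They consist of spin
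flips, Whitney's graph operations, and reflections on four-cycles that
are also cuts. This gives the affine symmetry group of the cut polytope of
every graph, and shows that two cut polytopes are affinely isomorphic
precisely when their graphs are 2-isomorphic.
\end{abstract}

\maketitle

The Ising model~\cite{ising} describes $n$ binary variables by means of
main effects and pairwise interactions. Let spin $i$ take its values in a
\emph{spin-class} $\{\sigma_{i1},\sigma_{i2}\}$ of two distinct real
numbers. With the temperature and the magnetic moment absorbed in the
parameters, the states have probabilities
\begin{equation}
p(\boldsymbol\sigma)=\frac1Z\exp\Big(\sum_{i<j}a_{ij}\sigma_i\sigma_j
+\sum_i b_i\sigma_i\Big).
\label{eq:model}
\end{equation}

In many applications $\mathbf A$ and $\mathbf b$ are estimated from data
and read as a network, so it matters how much of them is fixed by the
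probabilities. Haslbeck \emph{et al.}~\cite{haslbeck} compared the classes
$\{0,1\}$ and $\{-1,1\}$. Kruis~\cite{kruis} gave expressions that take
any mix of spin-classes to any other and preserve all state probabilities.
These transformations act on one spin at a time. One can also take
products of old spins as new spins, as in Weller's
rerooting~\cite{weller} and in the gauge transformations of Beretta
\emph{et al.}~\cite{beretta}, recently extended to variables with more
than two values~\cite{declercq}. All of these cover only a small part of
the $(2^n)!$ ways to recode the states.

Two lines of work bear on the general question. First, recodings that
preserve the whole Ising family on a graph correspond to the affine
symmetries of its cut polytope. Deza, Grishukhin and Laurent~\cite{dgl}
determined these for complete graphs, and Friese and
Ladisch~\cite{friese} for another special class. Deza and Dutour
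Sikiri\'c~\cite{dds} treated several further families and the graphs on at
most six vertices, and observed that many have more symmetries than spin
flips and graph automorphisms account for. We know of no earlier
classification for all graphs. Second, one can ask whether a single system
is determined by its list of energies. With equal couplings this can
fail~\cite{vinci}. For generic quantum Hamiltonians, Cotler, Penington and
Ranard~\cite{cotler} proved uniqueness within a class of local
Hamiltonians on the assumption that the class contains one example of it.
Classical Ising systems have measure zero among two-body quantum
Hamiltonians, so generic statements about the latter do not apply to them.

In this Letter we allow every bijection of the states. We determine the
graphs on which a generic Ising system admits no transformations other
than changes of spin-class, renumbering and rerooting
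(Theorem~\ref{thm:unique}). No assumption is made on the graph or the
parameters of the transformed system. We then classify the transformations
between Ising families on arbitrary graphs (Theorem~\ref{thm:all}). The
transformations of Ref.~\cite{kruis} are the case in which the bijection
is the identity.

\subsubsection{Transforming states}

Write $\sigma_i=c_i+d_ix_i$ with $x_i=\pm1$,
$c_i=(\sigma_{i1}+\sigma_{i2})/2$ and $d_i=(\sigma_{i2}-\sigma_{i1})/2$.
Add a spin $x_0=1$ and put $V=\{0,\dots,n\}$. With $\mathbf A$ symmetric
and zero on the diagonal, Eq.~\eqref{eq:model} becomes
$p_J(x)\propto\exp\sum_eJ_ex_e$. Here $e$ runs over the pairs in $V$,
$x_{ij}=x_ix_j$, and for $i,j\geq1$
\begin{equation}
J_{ij}=a_{ij}d_id_j,\qquad
J_{0i}=d_i\Big(b_i+\sum_ja_{ij}c_j\Big).
\label{eq:J}
\end{equation}
For any spin-classes these equations can be solved uniquely for
$\mathbf A$ and $\mathbf b$, which is the result of Ref.~\cite{kruis}. We
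therefore work with $J$. To treat all vertices alike, we regard a state as
an element of $\{\pm1\}^V$ up to a global sign.

We call $J'$ a \emph{partner} of $J$ if $p_{J'}(y)=p_J(\phi(y))$ for some
bijection $\phi$ of the states. Equivalently, the two systems have the
same energies with the same multiplicities. A permutation $\pi$ of $V$ and
signs $\tau_i$ give the \emph{trivial} partner
$J'_{\pi(i)\pi(j)}=\tau_i\tau_jJ_{ij}$. Rerooting is the case
$\pi(0)\neq0$.

The \emph{graph} $G$ of $J$ has edge set $E=\{e:J_e\neq0\}$. All graphs
are simple, and we discard isolated vertices. Put
\[
\gamma(J)=\min\Big\{\Big|\sum_{e\in E}\nu_eJ_e\Big|:
0\neq\nu\in\{-4,\dots,4\}^E\Big\},
\]
and call $J$ \emph{generic} if $\gamma(J)>0$. On a given graph this
excludes finitely many hyperplanes. The numbers $|J_e|$, $e\in E$, of a
generic system are distinct.

\begin{theorem}\label{thm:unique}
Let $J$ be generic, and let its graph $G$ have at least four vertices.
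Every partner of $J$ is trivial if and only if $G$ is 3-connected and
$G\neq K_4$.

In that case, let $J'$ be any system on $n$ spins and $\phi$ any bijection
of the states such that, for all $y$,
\begin{equation}
|\log p_{J'}(y)-\log p_J(\phi(y))|\leq\varepsilon<\gamma(J)/4.
\label{eq:close}
\end{equation}
Then there are a permutation $\pi$ and signs $\tau_i$ such that
$x=\phi(y)$ satisfies $x_ix_j=\tau_i\tau_jy_{\pi(i)}y_{\pi(j)}$ for all
$ij\in E$, and
\begin{equation}
\sum_{i<j}\big(J'_{\pi(i)\pi(j)}-\tau_i\tau_jJ_{ij}\big)^2
\leq\varepsilon^2.
\label{eq:stable}
\end{equation}
\end{theorem}

The second result needs some terminology. A \emph{cut} is the set of edges
with exactly one end in a given vertex set. An edge set is \emph{even} if
all its degrees are even, or equivalently if it meets every cut in an even
number of edges. Cuts and even sets are each closed under symmetric
difference. The product $\prod_{e\in S}x_e$ is constant exactly when $S$
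is even. The minimal nonempty even sets are the cycles, and an even set of
four edges is a four-cycle.

Let $\Omega_G\subset\{\pm1\}^E$ be the set of \emph{bond patterns}
$(x_e)_{e\in E}$. It is a group under coordinatewise multiplication, and
consists of the sign vectors whose negative entries form a cut. Its convex
hull is the \emph{cut polytope}, which is full-dimensional with vertex
barycentre $0$. An affine isomorphism between the cut polytopes of $H$ and
$G$ is thus an invertible linear map $O$ with $O\Omega_H=\Omega_G$. We
call such a map an \emph{equivalence}.

For graphs with vertices in $V$, each bond pattern comes from equally many
states. An equivalence therefore lifts to a bijection of the states, which
makes $O^{\mathsf T}J$ a partner of $J$ for every $J$ supported on $E$.
Conversely, taking logarithms shows that a bijection which carries the
Ising family on one graph onto that on the other induces an equivalence.

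One kind of equivalence is classical. A \emph{2-isomorphism} is an edge
bijection under which cycles correspond to cycles.
Whitney~\cite{whitney,oxley} proved that every 2-isomorphism is composed
of graph isomorphisms, gluing two components at a vertex, the reverse of
this, and twisting one side of a two-vertex separation. In particular, a
2-isomorphism of a 3-connected graph is induced by a graph isomorphism. A
\emph{Whitney map} permutes the bond variables by a 2-isomorphism and then
multiplies by a fixed element of $\Omega_G$, that is, flips some spins.

For the second kind, call a four-cycle that is also a cut a \emph{cut
square}. Let $C$ be a cut square of $H$, and let $z\in\{\pm1\}^C$ have
product $1$. Extend $z$ by zero and define the \emph{square move}
\begin{equation}
t\longmapsto t-\tfrac12\langle t,z\rangle\,z .
\label{eq:move}
\end{equation}
This is an orthogonal reflection, of the form used in Godsil--McKay
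switching~\cite{godsil}. For $t\in\Omega_H$ the four signs $t_qz_q$ have
product $1$, so $\langle t,z\rangle\in\{0,\pm4\}$. The move either fixes
$t$ or negates it on the cut $C$, and hence preserves $\Omega_H$.

Given a set of four-cycles, link two of them when they share an edge, and
call the connected classes \emph{clusters}.

\begin{theorem}\label{thm:all}
Let $G$ and $H$ be any graphs.

(a) Every equivalence $\Omega_H\to\Omega_G$ is a sequence of square moves
followed by a Whitney map. In particular, the cut polytopes of $G$ and $H$
are affinely isomorphic if and only if $G$ and $H$ are 2-isomorphic.

(b) Suppose that the clusters of cut squares of $G$ cover
$2m_1,\dots,2m_k$ edges, and that $G$ has $w(G)$ 2-isomorphisms onto
itself. The affine symmetry group of its cut polytope has order
\begin{equation}
|\Omega_G|\;w(G)\;m_1!\cdots m_k!\,.
\label{eq:order}
\end{equation}

(c) If $J$ is generic with graph $G$, every partner of $J$ has at least
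$|E|$ nonzero couplings. Those with exactly $|E|$ are the systems
$O^{\mathsf T}J$, with $O$ as in (a) and $H$ a graph with vertices in $V$.
\end{theorem}

\subsubsection{Two-valued bonds}

Both proofs study the old bond variables as functions of the new spins
$y$. Inner products are averages over uniformly distributed states. The
functions $y_q$, with $q$ a pair in $V$, are orthonormal. Let $L$ be their
span, and write $f=\sum_q\hat f(q)y_q$ for $f\in L$. The \emph{support} of
$f$ is $\{q:\hat f(q)\neq0\}$. Put $\Delta_kf(y)=f(y)-f(y^k)$, where $y^k$
is $y$ with spin $k$ flipped. For $f\in L$ and $k\neq l$,
\begin{equation}
\Delta_k\Delta_lf(y)=4\hat f(kl)\,y_ky_l .
\label{eq:diff}
\end{equation}

A \emph{realisation} of $G$ is a family $f_e\in L$, $e\in E$, such that
$(f_e(y))_{e\in E}$ is uniformly distributed on $\Omega_G$. Its members
are orthonormal, and $f_S=\prod_{e\in S}f_e$ is constant exactly when $S$
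is even.

\begin{lemma}\label{lem:generic}
For any graph, if Eq.~\eqref{eq:close} holds, the functions
$f_e(y)=\phi(y)_e$ form a realisation of $G$, and
\begin{equation}
\sum_q\Big(J'_q-\sum_{e\in E}J_e\hat f_e(q)\Big)^2\leq\varepsilon^2 .
\label{eq:coeff}
\end{equation}
\end{lemma}

\begin{proof}
As $\phi$ is a bijection, $(f_e)$ is uniform on $\Omega_G$, and each $f_e$
has mean zero. Up to a constant, $\sum_eJ_ef_e$ differs from
$\sum_qJ'_qy_q$ by at most $\varepsilon$. Fix $y$ and three distinct spins
$j,k,l$. The number $\Delta_j\Delta_k\Delta_lf_e(y)$ is a sum of eight
signs, so it equals $2\nu_e$ for an integer with $|\nu_e|\leq4$. The same
operator annihilates $L$ and the constants. Hence
$2|\sum_e\nu_eJ_e|\leq8\varepsilon<2\gamma(J)$, and all $\nu_e$ vanish. So
the multilinear expansion of $f_e$ has no monomial in three or more spins.
Since $f_e$ has mean zero and is invariant under the global sign,
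$f_e\in L$. Bessel's inequality gives Eq.~\eqref{eq:coeff}.
\end{proof}

The first part of the next lemma belongs to the known classification of
Boolean functions of degree two (see, e.g., Ref.~\cite{filmus}). The
second part is what ties a nonlinear recoding to a small cut of the
original graph.

\begin{lemma}\label{lem:cut}
(i) A function in $L$ with values $\pm1$ is either $\pm y_q$ or a
\emph{square function} $\frac12\sum_{q\in C}\epsilon_qy_q$, where $C$ is a
four-cycle and the signs $\epsilon_q$ have product $-1$.

(ii) For a realisation of $G$ and any pair $q$, the set
$D_q=\{e\in E:|\hat f_e(q)|=\frac12\}$ is a cut of $G$.
\end{lemma}

\begin{proof}
A sum of four signs is even, and equals $\pm2$ exactly when their product
is $-1$.

(i) By Eq.~\eqref{eq:diff} the coefficients are multiples of $\frac12$,
and their squares sum to $1$. So there is one coefficient $\pm1$, or there
are four coefficients $\epsilon_q/2$. In the latter case the four signs
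$\epsilon_qy_q$ always sum to $\pm2$, so their product is always $-1$. The
support is therefore even, and $\prod_q\epsilon_q=-1$.

(ii) Let $q=kl$. By Eq.~\eqref{eq:diff}, $e\in D_q$ exactly when
\[
f_e(y)\,f_e(y^k)\,f_e(y^l)\,f_e\big((y^k)^l\big)=-1 .
\]
As a vector indexed by $e$, the left side is a product of four elements of
$\Omega_G$. It lies in $\Omega_G$, so its negative entries form a cut.
\end{proof}

Two orthogonal square functions have supports that share an even number of
edges. So do two cut squares, since one is even and the other is a cut.
The following lemma applies to both situations. It is the graph case of
the structure of self-orthogonal codes generated by words of weight
four~\cite{pless}, and we include a proof.

\begin{lemma}\label{lem:cluster}
Suppose that any two four-cycles in a cluster share an even number of
edges. Then the edges covered by the cluster split into two-element sets
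$P_1,\dots,P_m$ such that each member is some $P_i\cup P_j$, and these
index pairs form a connected graph on $\{1,\dots,m\}$. Consequently every
$P_i\cup P_j$ with $i\neq j$ is a symmetric difference of members, and is
a four-cycle.
\end{lemma}

\begin{proof}
A single member can be split arbitrarily. Otherwise order the members so
that each after the first meets an earlier one. The first two give three
sets $P_i$, namely their intersection and their two differences.

Suppose that $m\geq3$ sets have been constructed, and let $C$ be the next
member. It meets every $P_i\cup P_j$ evenly, so all $|C\cap P_i|$ have the
same parity. If they are even, $C$ contains some $P_i$. The rest of $C$ is
then either another $P_j$, or is disjoint from all of them and becomes
$P_{m+1}$.

If they are odd, $C$ contains exactly one edge from each of
$P_1,P_2,P_3$, and these three edges form a path. All $P_i$ have the same
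vertices of odd degree. If there are four such vertices, the $P_i$ are
perfect matchings on them, and the two end edges of the path lie in the
same $P_i$. If there are two, $u$ and $v$, then each $P_i$ is a path
$uw_iv$. One inner vertex of our path is some $w_i$, and again two of its
edges lie in the same $P_i$. Both cases are contradictions.
\end{proof}

For such a cluster write $P_i=\{q_i,q_i'\}$ and
\[
g_i^\pm=\tfrac12\big(y_{q_i}\pm y_{q_i'}\big),\qquad s=y_{q_i}y_{q_i'} .
\]
The sign $s$ does not depend on $i$. The $2m$ functions $g_i^\pm$ are
orthogonal, and $(g_i^\pm)^2=(1\pm s)/2$. A square function on a member of
the cluster has equal coefficients on one of its two sets and opposite
coefficients on the other. It is therefore of the form
\begin{equation}
f_e=\pm g_i^+\pm g_j^- ,
\label{eq:type}
\end{equation}
with $i\neq j$, and we say that $e$ has \emph{type} $(i,j)$. The functions
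$\pm y_q$ with $q\in P_i$ have the same form, with type $(i,i)$.
Orthogonality within a realisation gives two rules:

(R1) If two edges have types $(i,j)$ and $(k,l)$, then $i=k$ if and only
if $j=l$.

(R2) At most two edges have a given type. If $e$ and $e'$ both have type
$(i,j)$, then $f_ef_{e'}=\pm[(g_i^+)^2-(g_j^-)^2]=\pm s$.

\subsubsection{Unique networks}

We now prove Theorem~\ref{thm:unique}. The last step, in which Whitney's
theorem recovers a graph from unlabelled generic data, has a precedent in
the work of Gortler, Theran and Thurston~\cite{gortler} on distances.

Let $G\neq K_4$ be 3-connected, and take the realisation from
Lemma~\ref{lem:generic}. Every nonempty cut of $G$ has at least three
edges. Moreover, \emph{no cut is a four-cycle or a path of three edges}.
Indeed, let $v_1,v_2,v_3,v_4$ be the vertices of such a cut in order. Then
$v_1,v_3$ lie on one side and $v_2,v_4$ on the other. For a path, deleting
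$v_2,v_3$ separates $v_1$ from $v_4$. For a cycle, $G$ has a fifth vertex,
say on the side of $v_1$, and deleting $v_1,v_3$ separates it from $v_2$.

\emph{Step 1: square functions come in triples.} Consider a cluster of the
supports of those $f_e$ that are square functions. Draw an arc $i\to j$
for each type $(i,j)$ that occurs. By Lemma~\ref{lem:cluster} and (R1),
the arcs form a directed path or a directed cycle through
$\{1,\dots,m\}$. The cut $D_{q_i}$ consists of the edges whose type
involves $i$. At an end of a directed path it would have one or two edges
by (R2), which is impossible.

So we have a directed cycle. Number it cyclically, and let $F_i$ be the
set of edges of type $(i,i+1)$, so that $|F_i|\in\{1,2\}$. Each
$F_{i-1}\cup F_i=D_{q_i}$ is a cut. By symmetric differences, so is each
$F_i\cup F_j$ with $i\neq j$. Thus at most one $F_i$ has a single edge. If
$F_i$ and $F_j$ both had two edges, the product of their four functions
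would be $\pm s^2=\pm1$ by (R2). The cut $F_i\cup F_j$ would then be a
four-cycle. Hence $m=2$ and $|F_1\cup F_2|=3$.

The edges with square functions thus split into disjoint \emph{triples}
$T$. Each $T$ is a cut of $G$, and its three functions have a common
support $C_T$.

\emph{Step 2: replacing the triples by monomials.} If $C_T$ has diagonals
$kl$ and $uv$, put $h_T=h(y_ky_l,y_uy_v)$, where
\begin{equation}
h(\alpha,\beta)=\tfrac12(1+\alpha+\beta-\alpha\beta)\in\{\pm1\}.
\label{eq:h}
\end{equation}
The eight square functions on $C_T$ are $\pm h_Ty_q$ with $q\in C_T$. We
can therefore write $f_e=\pm h_T\ell_e$ for $e\in T$, and $f_e=\pm\ell_e$
for edges in no triple, where each $\ell_e$ is some $y_q$. Put
$\ell_S=\prod_{e\in S}\ell_e$.

Call $S\subset E$ \emph{balanced} if it meets every triple evenly. In that
case $f_S=\pm\ell_S$. Every even set is balanced, because the triples are
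cuts. The monomials of even degree form, under multiplication, a vector
space $X$ over $\mathbb F_2$. Let $B$ be the subspace of all $\ell_S$ with
$S$ balanced. Fix an edge $e_T$ in each triple.

Let $I$ be a set of triples, and let $r$ be the dimension spanned in $X/B$
by the monomials $y_q$ with $q\in C_T$, $T\in I$. We claim that
$r\geq|I|$. Consider the list consisting of all $f_S$ with $S$ balanced
and all $f_{e_T}$ with $T\in I$. It is a function of $\dim B+r$ monomials,
so it takes at most $2^{\dim B+r}$ values. Its first part takes
$2^{\dim B}$ values. Since $T$ is a cut and $(f_e)$ attains all of
$\Omega_G$, from any state we can pass to one in which exactly the three
$f_e$ with $e\in T$ have changed sign. This changes only the entry
$f_{e_T}$ of the list. The list therefore takes $2^{\dim B+|I|}$ values,
which proves the claim.

Rado's theorem~\cite{rado} states that a finite family of finite sets of
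vectors has linearly independent representatives if every $k$ of the sets
together span dimension at least $k$. We can thus choose $q_T\in C_T$ so
that the $y_{q_T}$ are independent in $X/B$. Define
$\ell'_e=\ell_e\ell_{e_T}y_{q_T}$ for $e\in T$, and $\ell'_e=\ell_e$ for
edges in no triple. A product of three bond variables of a four-cycle,
with repetitions allowed, is again one of them. Hence
$\ell'_e=y_{\lambda(e)}$ for a pair $\lambda(e)$, and
$\lambda(T)\subset C_T$.

\emph{Step 3: recovering the graph.} If $S$ is balanced, then
$\ell'_S=\ell_S=\pm f_S$, so $\ell'_S=1$ exactly when $S$ is even. If $S$
is not balanced, it is not even. Modulo $B$, the monomial $\ell'_S$ is
then the product of the $y_{q_T}$ over the triples that $S$ meets oddly,
so $\ell'_S\neq1$. In all cases
\[
\prod_{e\in S}y_{\lambda(e)}=1\iff S\text{ is even in }G .
\]
No two-element set is even, so $\lambda$ is injective. It is thus a
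2-isomorphism onto its image, and by Whitney's theorem it is induced by a
graph isomorphism $\pi$.

If there were a triple $T$, then $\lambda(T)$ would be three edges of a
four-cycle. The cut $T$ would be a path of three edges, which we have
excluded. So there are no triples, and
$f_{ij}=\epsilon_{ij}y_{\pi(i)}y_{\pi(j)}$ with constant signs
$\epsilon_{ij}$. Setting all $y_k=1$ shows that $\epsilon\in\Omega_G$,
that is, $\epsilon_{ij}=\tau_i\tau_j$. Extend $\pi$ to a permutation of
$V$. Equation~\eqref{eq:coeff} now reads as Eq.~\eqref{eq:stable}, and the
case $\varepsilon=0$ shows that every partner is trivial.

\emph{Step 4: all other graphs.} Transporting $J$ along a 2-isomorphism
gives a partner. As the $|J_e|$ are distinct, this partner is nontrivial
whenever the 2-isomorphism changes which edges are adjacent.

If $G$ is disconnected, glue two components at a vertex. If $G$ is
connected with a cut vertex $v$, write it as a union of two connected
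graphs $G_1,G_2$, each with an edge, that share only $v$. We may assume
that $G_2$ has at least three vertices. Reattach $G_1$ at another vertex
of $G_2$; that vertex has a different set of incident edges in $G_2$. If
$G$ is 2-connected and $\{u,v\}$ separates it, twist one component of
$G-\{u,v\}$. An edge from that component to $u$ ceases to be adjacent to
an edge from another component to $u$. In each case adjacency changes.

Finally, every four-cycle of $K_4$ is a cut. A square move produces a
coupling $\frac12(\pm J_{e_1}\pm J_{e_2}\pm J_{e_3}\pm J_{e_4})$, which by
genericity is neither zero nor any $\pm J_e$. This completes the proof of
Theorem~\ref{thm:unique}.\hfill$\square$

\subsubsection{Equivalent networks}

We turn to Theorem~\ref{thm:all}. Apply Lemma~\ref{lem:cluster} to a
cluster of cut squares of $H$. Every $P_i\cup P_j$ with $i\neq j$ is a
symmetric difference of cuts, and so is itself a cut square. The move
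\eqref{eq:move} with $z=(1,-1,-1,1)$ on $(q_i,q_i',q_j,q_j')$ exchanges
the coordinates $g_i^-$ and $g_j^-$. It fixes the other $g_k^\pm$ and all
bond variables outside the cluster. These moves therefore generate a group
$\Pi$ that is a direct product of symmetric groups, one on the coordinates
$g_1^-,\dots,g_m^-$ of each cluster.

(a) Take $V$ large enough to hold both graphs, and let $O$ be an
equivalence. The functions $f_e=\sum_qO_{eq}y_q$ form a realisation of
$G$. They are orthonormal, so $O^{-1}=O^{\mathsf T}$. Apply
Lemma~\ref{lem:cut}(ii) to the realisation of $H$ given by
$O^{\mathsf T}$. It shows that $\{q:|O_{eq}|=\frac12\}$ is a cut of $H$
for every $e$. Thus each square function $f_e$ is supported on a cut
square of $H$.

It follows that every $f_e$ whose support meets a given cluster has the
form \eqref{eq:type}. By (R1) there is a permutation $\rho$ of
$\{1,\dots,m\}$ such that all these types are $(i,\rho(i))$. Choose
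$R\in\Pi$ with $g^-_{\rho(i)}\circ R=g_i^-$, simultaneously for all
clusters. Composing with $R$ turns these $f_e$ into $\pm g_i^+\pm g_i^-$,
which is a single bond variable up to sign. The remaining $f_e$ are
already of that kind, and $R$ leaves them unchanged.

So $W=OR$ is a signed permutation matrix with $W\Omega_H=\Omega_G$. Its
signs form the vector $W(1,\dots,1)\in\Omega_G$. After multiplying by this
vector we are left with an edge bijection under which cuts correspond to
cuts. Even sets, and hence cycles, then correspond as well. Thus $W$ is a
Whitney map, and $O=WR^{-1}$.

(b) Let $H=G$. There are $|\Omega_G|\,w(G)$ Whitney maps, and
$|\Pi|=m_1!\cdots m_k!$. An element of $\Pi$ other than the identity turns
some $y_{q_i}=g_i^++g_i^-$ into a square function $g_i^++g_j^-$, so it is
not a signed permutation. The factorisation $O=WR^{-1}$ is therefore
unique, which gives Eq.~\eqref{eq:order}.

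(c) Let $J'$ be a partner, with graph $H$. By Lemma~\ref{lem:generic},
$J'_q=\sum_eJ_e\hat f_e(q)$. The numbers $2\hat f_e(q)$ are integers of
absolute value at most $2$. By genericity, $J'_q\neq0$ whenever $q$ lies
in the support of some $f_e$. The $|E|$ orthonormal functions $f_e$
therefore lie in the span of the bond variables of $H$, and $H$ has at
least $|E|$ edges. In case of equality $O_{eq}=\hat f_e(q)$ is an
equivalence, and $J'=O^{\mathsf T}J$. Conversely, each $O^{\mathsf T}J$ is
a partner with at most, and hence exactly, $|E|$ nonzero
couplings.\hfill$\square$

Equation~\eqref{eq:order} agrees with the known values. It gives
$2^{N-1}N!$ for $K_N$ with $N\geq5$, and $2^3\cdot4!\cdot3!$ for the
exceptional graph $K_4$~\cite{dgl}. For $K_{2,m}$ with $m\geq3$ it gives
$2^{m+1}\cdot2^mm!\cdot m!$, as listed in Ref.~\cite{dds}.

\subsubsection{Invariant interpretation}

Return to Eq.~\eqref{eq:model}, with any fixed spin-classes and a fixed
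network of interactions on $n\geq4$ spins. For almost all $\mathbf A$ and
$\mathbf b$, the system is generic and $G$ is the network with vertex $0$
joined to every spin. This graph is 3-connected exactly when the network
is 2-connected. For such networks there are then exactly $n+1$ Ising
systems with the given list of probabilities, up to renumbering and
changes of spin-class, which include exchanging the two values of a spin.
They correspond to the choices of the vertex that carries the field.

The probabilities thus determine $G$, the strengths $|J_e|$, and the sign
of the product of the couplings around each cycle. Any centrality measure
computed from these quantities on $G$ survives every recoding. The
unlabelled probabilities do not determine which couplings are fields and
which are interactions. In an arbitrary graph, Lemma~\ref{lem:cut} still
gives a local statement. If $J$ is generic and $e$ lies in no cut of at
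most four edges, then $\pm J_e$ is a coupling of every partner. Indeed
$|D_q|\leq4$ by Bessel's inequality, so $f_e=\pm y_q$ for some $q$, and by
orthogonality $J'_q=\pm J_e$.

Square moves show what can happen in a less connected network. Use the
class $\{0,1\}$, and suppose that spins $1$ and $2$ interact only with
spin $3$ and possibly with each other. Exchange $\sigma_1$ and $\sigma_2$
whenever $\sigma_3=1$. This is a Fredkin gate~\cite{fredkin}, and it is a
square move on the cycle through $0,1,3,2$. The result is an Ising system
with
\[
a'_{13}=a_{23}+b_2-b_1,\qquad a'_{23}=a_{13}+b_1-b_2,
\]
and all other parameters unchanged. Here the strengths themselves change,
although the spin-classes stay the same.

\subsubsection{Remaining freedom}

Neither the genericity in Theorem~\ref{thm:unique} nor the restriction to
$|E|$ couplings in Theorem~\ref{thm:all}(c) can simply be dropped. For
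$n=5$ put $\alpha_1=y_0y_1$, $\alpha_2=y_2y_3$, $\alpha_3=y_4y_5$, let
$h_{ij}=h(\alpha_i,\alpha_j)$ as in Eq.~\eqref{eq:h}, and define
\begin{gather*}
x_1=h_{12}y_0y_2,\quad x_2=h_{12}y_1y_3,\quad x_3=h_{23}y_2y_4,\\
x_4=h_{23}y_3y_5,\quad x_5=h_{13}y_0y_4 .
\end{gather*}
Then $x_1x_2=\alpha_1\alpha_2$ and $x_3x_4=\alpha_2\alpha_3$, while
$x_1x_3x_5=h_{12}h_{23}h_{13}$ is the majority sign of the $\alpha_i$.
These three products determine the $\alpha_i$, after which $x_1$ and $x_3$
determine the state $y$. The recoding is therefore a bijection.

Each $x_i$ is a square function, so five independent spins with generic
fields become a pairwise system. Its graph is the octahedron, which is
4-connected and has no cut square. That system is not generic, and it has
a nontrivial partner that Whitney maps and square moves do not reach. We
have not classified the partners with more than $|E|$ couplings for graphs
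that are not 3-connected. We also note that $\gamma(J)/\sum_e|J_e|$ is
exponentially small in $|E|$, by the pigeonhole principle. The stability
bound therefore asks for very accurate probabilities in large systems.

\subsubsection{Summary}

Changes of spin-class are the simplest of many ways to recode an Ising
system. For a generic system on a 3-connected graph other than $K_4$,
they give, together with renumbering and rerooting, every Ising system
with the same state probabilities. On every other graph with at least four
vertices there are more. Between Ising families on arbitrary graphs,
Whitney maps and square moves give all transformations. They also give all
the sparsest descriptions of a generic system, and the affine symmetry
group of every cut polytope.

\end{document}
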